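\documentclass[12pt]{amsart}
\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{The canonical Petri map and cuspidal curves: a partial result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a semistable bundle of rank two with canonical determinant
on a generic curve of genus $g$ in characteristic zero. We give a short
proof that the kernel of $S^2H^0(E)\to H^0(S^2E)$ contains no non-zero
tensor of rank at most ten. The map is therefore injective when
$h^0(E)\le 10$, and for every $E$ when $g\le 22$. This recovers only
part of the theorem of Teixidor i Bigas, which is stated for every
genus and every characteristic other than two.
\end{abstract}

\maketitle

\section{Introduction}

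Let $C$ be a generic curve of genus $g\ge 2$, with canonical bundle
$\omega$. Gieseker \cite{G} proved that the Petri map
$$H^0(L)\otimes H^0(\omega\otimes L^{-1})\to H^0(\omega)$$
is injective for all line bundles $L$ on $C$. This determines the
dimension and the singular locus of the classical Brill--Noether
varieties.

For a semistable bundle $E$ of rank two and determinant $\omega$, the
corresponding map is the canonical Petri map
$$\mu_E:S^2H^0(E)\to H^0(S^2E).$$
Its injectivity was conjectured by Bertram and Feinberg \cite{BF} and
by Mukai \cite{M}. A special class of bundles was studied by
deformation theory in \cite{CC}. The main theorem of Teixidor i Bigas
\cite{T2} asserts injectivity for all $E$ in characteristic other than
two. Its proof uses limit linear series of rank two on a chain of
elliptic curves.

The \emph{rank} of $\rho\in S^2H^0(E)$ is the least $n$ for which
$\rho=\sum_{i=1}^n s_i\otimes s_i$. The $s_i$ in such an expression
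are linearly independent. We prove the following.

\begin{Thm}\label{main}
Let $C$ be a generic curve of genus $g\ge2$ over an algebraically
closed field $k$ of characteristic zero, and let $E$ be any semistable
bundle of rank two and determinant $\omega$ on $C$. Every non-zero
element of $\ker\mu_E$ has rank at least $11$. Moreover, $\mu_E$ is
injective in each of the following cases:

a) $h^0(E)\le 10$;

b) $E$ is not stable;

c) $g\le 22$.
\end{Thm}

\emph{This falls short of the theorem of \cite{T2}.} We do not treat
positive characteristic, nor stable bundles with $h^0(E)\ge11$ in genus
$g\ge23$. Remark \ref{sharp} shows that our degeneration cannot go
beyond rank ten. The range covered does include the genera
$16\le g\le 21$, in which the theorem has recently been applied to the
birational geometry of $\mathcal M_g$ (\cite{FV}, \cite{F}).

We were also unable to obtain the missing cases by shortening the
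argument of \cite{T2}. The step we could not justify occurs in its
final induction, when two components carrying indecomposable bundles of
odd degree are separated by components on which the bundle splits. The
directions to be compared then depend on the intermediate line bundles
and gluings as well as on the curves. We know no counterexample to the
full statement.

Our proof replaces $\rho=\sum s_i\otimes s_i$ by the matrix of
differentials $(s_i\wedge s_j)$. Invariant theory lets this matrix
specialize to an irreducible rational curve with $g$ cusps. There the
result follows from one computation with binary forms and a count of
the zeros of a polynomial. No limit of a rank two bundle is needed. In
particular, we use neither sheaves on reducible curves, nor limit linear
series, nor the classification of bundles on elliptic curves.

Several ingredients come from earlier work. Degeneration to cuspidal
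curves, and the study of the order of vanishing of a tensor, are due to
Eisenbud and Harris \cite{EH1}, \cite{EH2}. Lemma \ref{gauss} is the
rank two form of the argument of Arbarello and Cornalba \cite{AC} that
the Gaussian map vanishes on the Petri kernel of a generic curve. The
statement on line bundles obtained from \ref{limitL} and \ref{line} is
a case of \cite{T1}.

The closest work is that of Farkas, where the bound $11$ already
appears. He shows that on a generic curve of genus $18$, a non-zero
tensor killed by the multiplication and Gaussian maps of a semistable
rank two bundle of degree $36$ has rank at least $11$
\cite[Theorem 2.1]{F}. He uses elliptic chains and theta functions. Our
Proposition \ref{local} is a cuspidal counterpart of his
Proposition 2.4.

\section{Conditions on an element of the kernel}

We write $u\cdot v=\sum u_iv_i$ for column vectors $u,v$.

\begin{Def}\label{leg}
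Let $X$ be an integral projective Gorenstein curve and $\Phi$ a
skew-symmetric $n\times n$ matrix with entries in $H^0(\omega_X)$. We
call $\Phi$ \emph{Legendrian} if it has rank at most two everywhere
and, in local trivializations of $\omega_X$, any two of its columns
$u,v$ satisfy
$$u\cdot v=0\ \text{ in }\mathcal O_X,\qquad
u\cdot dv=0\ \text{ in }\Omega_X.$$
We call $\Phi$ \emph{null} if $0$ lies in the closure of its orbit
under conjugation by $SO_n$.
\end{Def}

The two equations pass to $\mathcal O_X$-linear combinations of the
columns, so they do not depend on the trivialization. Here $\Omega_X$
is the sheaf of K\"ahler differentials. Its torsion at a cusp will
matter.

Fix a rational curve $X_0$ over $k$ with $g$ ordinary cusps and an
algebraic versal deformation $\pi:\mathcal X\to B$ of it, with central
point $0$. Deformations of $X_0$ are unobstructed and its cusps can be
smoothed. So we may take $B$ smooth and irreducible, all fibers
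integral, the generic fiber smooth, and $\pi_*\omega_{\mathcal X/B}$
free.

From now on $C$ is the generic fiber, taken over
$K=\overline{k(B)}$. By openness of versality, the Kodaira--Spencer map
$\operatorname{Der}_k(K)\to H^1(T_C)$ is surjective and $B$ dominates
$\mathcal M_g$. Semistable bundles of given rank and degree form a
bounded family, so the curves for which Theorem \ref{main} fails form a
constructible set. It is therefore enough to prove the theorem for this
$C$.

Let $\rho=\sum_{i=1}^n s_i\otimes s_i\in\ker\mu_E$ have rank $n>0$.
Put $\Phi=(s_i\wedge s_j)$, a skew-symmetric matrix with entries in
$H^0(\omega)$.

\begin{Lem}\label{null}
If $\Phi$ is null, all the $s_i$ lie in one line subbundle of $E$.
\end{Lem}

\begin{proof}
By the Hilbert--Mumford criterion, a one-parameter subgroup takes
$\Phi$ to $0$. In an eigenbasis ordered by weight, $\Phi$ is strictly
triangular. Hence $\Phi c=0$ for some non-zero $c\in K^n$. The section
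$s=\sum c_js_j$ is non-zero, and $s_i\wedge s=0$ for all $i$.
\end{proof}

\begin{Lem}\label{gauss}
The matrix $\Phi$ is Legendrian.
\end{Lem}

\begin{proof}
In a local frame of $E$, write $s_i=u_i\epsilon_1+v_i\epsilon_2$. Then
$$\Phi=(uv^T-vu^T)\,\epsilon_1\wedge\epsilon_2,$$
so the columns of $\Phi$ are combinations of $u$ and $v$. The equation
$\mu_E(\rho)=0$ says that $u\cdot u=u\cdot v=v\cdot v=0$. Consequently
$(a,b)\mapsto a\cdot db$ is $\mathcal O_C$-bilinear and alternating on
the span of $u,v$, whether $d$ is taken over $K$ or over $k$. It
remains to show that $u\cdot dv=0$ in $\Omega_{C/K}$.

Take $d$ over $k$. By bilinearity,
$\theta=(u\cdot dv)\otimes(\epsilon_1\wedge\epsilon_2)$ is independent
of the frame. It is thus a global section of the middle term of
$$0\to\Omega_{K/k}\otimes_K\omega\to\Omega_{C/k}\otimes\omega
\to\omega^2\to0.$$
Under Serre duality, the coboundary
$H^0(\omega^2)\to\Omega_{K/k}\otimes H^1(\omega)$ is the transpose of
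the Kodaira--Spencer map, so it is injective. Hence the image of
$\theta$ in $H^0(\omega^2)$ is zero, as required.
\end{proof}

\section{Limits on the cuspidal fiber}

\begin{Prop}\label{limit}
If $C$ carries a non-null Legendrian matrix of size $n$, then so does
$X_0$.
\end{Prop}

\begin{proof}
The non-zero skew-symmetric matrices of differentials on the fibers of
$\pi$, up to scalars, are parametrized by $B\times\mathbf P$, where
$\mathbf P=\mathbf P(\mathfrak{so}_n^{\oplus g})$. The non-null ones
form $B\times\mathbf P^{ss}$.

We claim that the Legendrian matrices form a closed subset $Z$. Near a
cusp, $\mathcal X$ is \'etale locally a hypersurface $\varphi=0$ in
$\mathbf A^2_B$, and $\Omega_{\mathcal X/B}$ is the cokernel of
$d\varphi:\mathcal O\to\mathcal O^2$. This map is injective on every
fiber, so $\Omega_{\mathcal X/B}$ is flat over $B$. In a projective
family, the vanishing on a fiber of a section of a flat coherent sheaf
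is a closed condition on the base. Apply this first to the $3\times3$
minors of $\Phi$ and to $\Phi^2$. Where these vanish, $\Phi\,d\Phi$ is
a well defined matrix of sections of $\Omega\otimes\omega^2$, and we
apply it again. This proves the claim.

The map $B\times\mathbf P^{ss}\to B\times(\mathbf P/\!/SO_n)$ is a good
quotient, so it sends closed invariant subsets to closed subsets, and
$\mathbf P/\!/SO_n$ is projective \cite[Chapter 1]{MFK}. The image of
$Z\cap(B\times\mathbf P^{ss})$ in $B$ is therefore closed. It contains
the generic point, so it contains $0$.
\end{proof}

The null case leads to line bundles, for which we take a limit in the
usual way.

\begin{Prop}\label{limitL}
Suppose that $S^2H^0(L)\to H^0(L^2)$ is not injective for some line
bundle $L$ of degree at most $g-1$ on $C$. Then the same is true for a
line bundle of degree at most $h-1$ on a rational curve with $h$ cusps,
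for some $h\le g$, over an algebraically closed extension of $k$.
\end{Prop}

\begin{proof}
The bundle $L$ and a non-zero element $\rho$ of the kernel are defined
over a finite extension of $k(B)$. Choose a discrete valuation of this
extension centered at $0$, complete, and extend the residue field. This
gives a family over $k'[[t]]$, with $k'$ algebraically closed and
special fiber $X_0\otimes k'$. By properness of the compactified
Jacobian \cite{AK}, after a finite base change $L$ extends to a flat
sheaf $\mathcal L$ whose special fiber $L_0$ is torsion-free of rank
one.

The module $H^0(\mathcal L)$ is free, and its reduction modulo $t$
injects into $H^0(L_0)$. After scaling by a power of $t$, the tensor
$\rho$ therefore reduces to a non-zero element of $S^2H^0(L_0)$, whose
product vanishes on the smooth locus.

A torsion-free module of rank one over $k'[[x^2,x^3]]$ is isomorphic to
that ring or to $k'[[x]]$. So $L_0$ is the direct image of a line
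bundle $L'$ on a partial normalization, with say $h$ cusps. Finally,
$\chi(L')=\chi(L)\le0$ gives $\deg L'\le h-1$.
\end{proof}

\section{Vanishing at the cusps}

For $P\in k[[x,y]]$, let $m(P)$ be its multiplicity at the origin and
$e(P)$ the exponent of the highest power of $x-y$ dividing it. Both are
infinite if $P=0$. Every homogeneous component of $P$ is divisible by
$(x-y)^{e(P)}$. If $P\ne0$ is symmetric, then $e(P)$ is even.

\begin{Lem}\label{forms}
Let $P\ne0$ be a form of degree $m$ with no term of degree one in $x$
and no term of degree one in $y$. If $e(P)\ge2$, then $m\ge e(P)+2$.
\end{Lem}

\begin{proof}
Otherwise $P=(x-y)^{m-1}(ax+by)$ with $m\ge2$. The two missing terms
give $a=(m-1)b$ and $b=(m-1)a$. So $m=2$ and $P=a(x^2-y^2)$, which has
$e(P)=1$.
\end{proof}

Let $\mathcal O=k[[x^2,x^3]]$ be the complete local ring of a cusp. The
ideal of the diagonal is
$$I=(x^2-y^2,\ x^3-y^3)\subset k[[x^2,x^3,y^2,y^3]].$$
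Since $I/I^2$ is the completed module of differentials, the two
equations of Definition \ref{leg} say that $u(x)\cdot v(y)\in I^2$.

\begin{Prop}\label{local}
Let $W\subset\mathcal O^n$ be a direct summand of rank two such that
$u(x)\cdot v(y)\in I^2$ for all $u,v\in W$. Let $\xi,\eta$ be any basis
of $W\otimes_{\mathcal O}k[[x]]$, and put
$$F=\xi(x)\cdot\xi(y),\qquad G=\xi(x)\cdot\eta(y),\qquad
H=\eta(x)\cdot\eta(y),$$
$$e=\min\{e(G),\tfrac12e(FH)\},\qquad m=\min\{m(G),\tfrac12m(FH)\}.$$
If $n\le10$, then $m\ge e+2$.
\end{Prop}

\begin{proof}
By the hypothesis on $W$, each of $F,G,H$ is divisible by $(x-y)^2$.

Expressing vectors in a basis of $W$ shows two things. An element of
$W\otimes k[[x]]$ belongs to $W$ exactly when its derivative at $0$
vanishes, and $\xi'(0),\eta'(0)$ are combinations of $\xi(0),\eta(0)$.
Multiplying $\xi$ and $\eta$ by units changes neither $m$ nor $e$. We
may therefore assume
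$$\xi'(0)=\beta\,\eta(0),\qquad \eta'(0)=\gamma\,\xi(0),\qquad
\beta\in k,\quad\gamma\in\{0,1\}.$$
Writing subscripts $x,y$ for partial derivatives, we obtain
\begin{align}
F_x(0,y)&=\beta\,G(y,0),& G_x(0,y)&=\beta\,H(0,y),\label{one}\\
G_y(x,0)&=\gamma\,F(x,0),& H_x(0,y)&=\gamma\,G(0,y).\label{two}
\end{align}

Suppose that $m<e+2$, so that $m$ is finite. As $m(F)+m(H)\ge2m$, there
is a real number $r$ with $m(F)\ge m-r$ and $m(H)\ge m+r$. Exchanging
$\xi$ and $\eta$ at the outset if necessary, we may assume $r\ge0$.

Let $F_0,G_0,H_0$ be the components of $F,G,H$ of degrees $m-r$, $m$,
$m+r$. A component is understood to be zero if its degree is not a
non-negative integer. By the definition of $m$,
\begin{equation}\label{three}
G_0\ne0\quad\text{or}\quad F_0H_0\ne0.
\end{equation}
Comparing degrees in \eqref{one}, neither $F_0$ nor $G_0$ has a term of
degree one in $x$. By symmetry, $F_0$ has no term of degree one in $y$
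either.

\smallskip
\emph{Step 1: $\gamma=1$ and $r\ge1$.} Otherwise \eqref{two} shows that
$G_0$ has no term of degree one in $y$, and that $H_0$ has none in
either variable. Lemma \ref{forms} then applies to each non-zero form
among $F_0,G_0,H_0$. By \eqref{three}, either $m\ge e(G)+2$ or
$2m\ge e(F)+e(H)+4$. Both contradict $m<e+2$.

\smallskip
\emph{Step 2: $G_0(0,y)\ne0$ and $r=1$.} Suppose $G_0(0,y)=0$, so that
$x^2$ divides $G_0$. If $G_0\ne0$, this gives $m\ge e(G)+2$, which is
excluded. So $G_0=0$ and $F_0H_0\ne0$.

Now $G$ has no terms of degree at most $m$, and $m-r+1\le m$. The first
equation of \eqref{two} therefore gives $F_0(x,0)=0$. Hence $x^2y^2$
divides $F_0$. Thus $m-r\ge e(F)+4$ and $m+r\ge e(H)$, which again
gives $m\ge e+2$.

This proves $G_0(0,y)\ne0$. In particular $m$ is an integer. By the
second equation of \eqref{two}, $H$ has a non-zero component of degree
$m+1$. So $r=1$ and $H_0\ne0$.

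\smallskip
\emph{Step 3: the three forms.} We have $e(G)\ge e>m-2$, so
$(x-y)^{m-1}$ divides $G_0$. As $G_0$ has no term of degree one in $x$,
$$G_0=c\,(x-y)^{m-1}\bigl((m-1)x+y\bigr),\qquad c\ne0.$$
Since $(x-y)^2$ divides $G_0$, we have $m\ge3$. By \eqref{two},
$$F_0(x,0)=-c\,m(m-2)\,x^{m-1}\ne0.$$
Lemma \ref{forms} gives $e(F)\le m-3$, and clearly $e(H)\le m+1$. On
the other hand, $e(F)+e(H)$ is even and is at least $2e>2m-4$. So
$e(F)=m-3$ and $e(H)=m+1$.

It follows that $m$ is odd, that $m\ge5$, and that $H_0$ is a non-zero
multiple of $(x-y)^{m+1}$. The form $F_0$ is symmetric and has no term
of degree one in $y$, so
$$F_0=-c\,m(m-2)\,(x-y)^{m-3}\bigl(x^2+(m-3)xy+y^2\bigr).$$

\smallskip
\emph{Step 4: the contradiction.} Write $\eta=\sum\eta_ix^i$. The
product $\eta_i\cdot\eta_j$ is the coefficient of $x^iy^j$ in $H$. It
is zero for $i+j\le m$ and non-zero for $i+j=m+1$. So
$\eta_0,\dots,\eta_{m+1}$ have an invertible Gram matrix, and
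$m+2\le n\le10$. Hence $m=5$ or $m=7$.

The vectors $u=\xi-\beta x\eta$ and $v=\eta-x\xi$ have derivative zero
at $0$, so they lie in $W$. The component of degree $m$ of
$u(x)\cdot v(y)\in I^2$ is $P=G_0-yF_0$.

Two of the three generators of $I^2$ are multiples of $x^2-y^2$. The
third, $(x^3-y^3)^2$, has degree six, and $k[[x^2,x^3,y^2,y^3]]$ has
nothing in degree one. As $m$ is $5$ or $7$, it follows that $x^2-y^2$
divides $P$. But
\begin{align*}
P(1,-1)&=2^{m-3}c\,(m-2)\bigl(4+m(m-5)\bigr)\\
&=2^{m-3}c\,(m-1)(m-2)(m-4)\ne0.\qedhere
\end{align*}
\end{proof}

\section{Proof of the Theorem}

On the normalization of a rational cuspidal curve, we choose a
coordinate $x$ in which the cusps $p_i$ are finite. We use the
following count.

\smallskip
$(*)$ \emph{If a polynomial $P(x,y)\ne0$ has multiplicity at least
$e(P)+l$ at each of $h$ distinct points $(p_i,p_i)$, then its total
degree is at least $lh$.}
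\smallskip

Indeed, the restriction of $P/(x-y)^{e(P)}$ to $x=y$ is non-zero and
has a zero of order at least $l$ at each $p_i$.

\begin{Prop}\label{line}
If $L$ is a line bundle of degree at most $h-1$ on a rational curve
with $h$ cusps, then $S^2H^0(L)\to H^0(L^2)$ is injective.
\end{Prop}

\begin{proof}
A non-zero element of the kernel pulls back to a non-zero symmetric
polynomial $P(x,y)$ of total degree at most $2h-2$. It vanishes on the
diagonal, so $e(P)\ge2$. Center the coordinate at a cusp and let
$\sigma$ be a local generator of $L$ there. Then
$P/(\sigma(x)\sigma(y))$ lies in $k[[x^2,x^3,y^2,y^3]]$. Lemma
\ref{forms}, applied to its initial form, shows that $P$ has
multiplicity at least $e(P)+2$ at that point. This contradicts $(*)$.
\end{proof}

\begin{Prop}\label{cusp}
Every Legendrian matrix of size $n\le10$ on $X_0$ is null.
\end{Prop}

\begin{proof}
Let $\Phi$ be Legendrian and not null. The forms $dx/(x-p_i)^2$ are a
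basis of $H^0(\omega_{X_0})$. After renumbering the cusps,
$$\Phi=\sum_{i=1}^hA_i\frac{dx}{(x-p_i)^2}$$
with $h\ge1$ and constant matrices $A_i\ne0$. Put
$f=\prod_{i\le h}(x-p_i)$. Then $f^2\Phi/dx$ is a polynomial matrix of
degree at most $2h-2$.

Its columns generically span a rank two subbundle of
$\mathcal O_{\mathbf P^1}^n$, which splits as
$\mathcal O(-a)\oplus\mathcal O(-b)$. The summands are given by
polynomial vectors $\xi,\eta$ of degrees $a,b$, independent at every
point, including infinity. Thus
$$f^2\Phi/dx=\lambda\,(\xi\eta^T-\eta\xi^T)$$
for a polynomial $\lambda\ne0$, and $a+b\le2h-2$. Define $F,G,H$ and
$e$ from $\xi,\eta$ as in Proposition \ref{local}.

The number $e$ is finite. Otherwise $G=0$ and, say, $H=0$. The values
of $\eta$ would then span an isotropic subspace $U\subset k^n$, and the
values of $\xi$ would lie in $U^\perp$. A one-parameter subgroup of
$SO_n$ with weight one on $U$, and weight zero on a complement of $U$
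in $U^\perp$, would take $\Phi$ to $0$.

Let $i\le h$. The form $dx/(x-p_i)^2$ generates $\omega_{X_0}$ at
$p_i$, and $A_i\ne0$. So some entry $\Phi_{jj'}$ is a unit in this
trivialization. The columns $j$ and $j'$ then span a direct summand $W$
as in Proposition \ref{local}, and $\xi,\eta$ are a basis of its
pull-back to the normalization. Therefore, at $(p_i,p_i)$, the
polynomial $G$ has multiplicity at least $e+2$ and $FH$ has
multiplicity at least $2e+4$.

If $e=e(G)$, then $(*)$ gives $2h\le\deg G\le a+b$. If $2e=e(FH)$, it
gives $4h\le\deg FH\le2(a+b)$. Both contradict $a+b\le2h-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{limitL} and \ref{line}, the map
$S^2H^0(L)\to H^0(L^2)$ is injective for every line bundle $L$ of
degree at most $g-1$ on $C$.

Let $\rho=\sum s_i\otimes s_i\in\ker\mu_E$ have rank $n>0$. Line
subbundles of $E$ have degree at most $g-1$, so the $s_i$ do not all
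lie in one of them. By Lemmas \ref{null} and \ref{gauss}, the matrix
$(s_i\wedge s_j)$ is Legendrian and not null. Propositions \ref{limit}
and \ref{cusp} give $n\ge11$. This proves the first assertion, and a)
follows.

For b), write $0\to L\to E\to L'\to0$ with $\deg L=\deg L'=g-1$, and
let $V'$ be the image of $H^0(E)$ in $H^0(L')$. The map $\mu_E$
respects the induced filtrations. On the graded pieces it gives the
multiplication maps
$$S^2H^0(L)\to H^0(L^2),\quad H^0(L)\otimes V'\to H^0(\omega),\quad
S^2V'\to H^0(L'^{\,2}).$$
The outer two are injective by the first paragraph, and the middle one
by Gieseker's theorem. So $\mu_E$ is injective.

For c), we may now assume that $E$ is stable. Then
$S^2E\cong\operatorname{End}_0(E)\otimes\omega$ has $3g-3\le63$
independent sections. If $H^0(E)$ contained a subspace $V$ of dimension
$11$, the kernel of $\mu_E$ on $S^2V$ would have dimension at least
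$66-63=3$. It would then contain a non-zero tensor of determinant zero,
hence of rank at most ten. So $h^0(E)\le10$, and a) applies.
\end{proof}

\begin{Rem}\label{sharp}
Proposition \ref{cusp} is false for $n=11$. Take $g=18$ and
$f=\prod(x-p_i)$. Choose a polynomial vector $\eta$ of degree ten, with
values in $k^{11}$, such that $\eta(x)\cdot\eta(y)=(x-y)^{10}$. Put
$$\Phi=d\left(\frac{\eta\,\eta'^{\,T}-\eta'\eta^T}{f}\right).$$
The numerator has degree at most $18$, so the entries of $\Phi$ lie in
$H^0(\omega_{X_0})$. Its columns are combinations of $\eta$ and
$\xi=f'\eta'-f\eta''$.

Here $F,G,H$ are divisible by $(x-y)^6$ and have multiplicity at least
eight at each $(p_i,p_i)$. The torsion of $\Omega$ at a cusp lies in
degrees five and seven, so $\Phi$ is Legendrian. The values of $\eta$
span $k^{11}$, so $\Phi$ kills no non-zero constant vector and is not
null.

This example reflects the fact that cuspidal canonical curves are
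hyperplane sections of a degenerate $K3$ surface, the tangent
developable of a rational normal curve \cite{E}. For the failure of
injectivity on $K3$ sections, see \cite{FP}. Tensors of higher rank thus
require either another degeneration or a further consequence of
genericity.
\end{Rem}

\end{document}
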